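# One Quantifier Alternation for Word Equations over an Infinite Alphabet

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper studies the first-order theory of concatenation over a countably infinite alphabet. Its existential fragment and its positive fragment are known to be decidable, and three blocks of quantifiers are known to be undecidable. We settle the remaining case of two blocks: the $\forall\exists$-theory of the free monoid of countable rank, with constants and negation, is decidable. In fact, it is $\mathsf{EXPSPACE}$-complete. Over a binary alphabet, the same fragment is undecidable.

For the upper bound, we show that every true $\exists\forall$-sentence has a witness that comes from a principal solution of a small system of equations. Such a witness can be compressed repeatedly without its alphabet growing. For the lower bound, we encode computations in standard pairs of words.

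As a consequence, inclusion and equivalence of existentially definable relations are $\mathsf{EXPSPACE}$-complete over an infinite alphabet. Our algorithm also works over a finite alphabet, provided that the number of letters that the sentence does not mention is at least the number of its outer variables.

# 1 Introduction

A word equation states that two concatenations of letters and variables are the same word. Word equations are a basic tool in combinatorics on words, and they are the atoms of the logics used by string solvers. The first question about a formula in such a logic is whether it has a solution. Many natural questions, however, compare two formulas. For example, we may ask whether every tuple of words that satisfies one existential formula also satisfies another. Stating this takes a quantifier alternation, and the answer depends heavily on the alphabet.

## 1.1 Background

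**Finite Alphabets.** Quine [18] showed that the full theory of concatenation is undecidable. Makanin [12] showed that satisfiability of word equations is decidable, and Plandowski [16] placed this problem in $\mathsf{PSPACE}$. One alternation is enough for undecidability, even without negation. This was shown by Marchenkov [13], and Durnev [3] reduced the prefix to $\forall\exists^3$. Day, Ganesh, He, Manea and Nowotka [2] study the two-block fragment in detail.

**Infinite Alphabets.** These undecidability proofs use the fact that a formula can list all letters. Over an infinite alphabet it cannot, and Vazhenin and Rozenblat [21] showed that the entire positive theory is then decidable. With negation, three blocks suffice for undecidability: Durnev, Zetkina and Zetkina [4] proved this for the prefix $\exists\forall^2\exists^3$.

This leaves two blocks with negation, which is the fragment needed to compare existential formulas. To the best of our knowledge, its decidability has remained open.

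## 1.2 Contributions of This Paper

**Overview.** Let $\Sigma$ be a countably infinite alphabet. Our main result is the following.

**Theorem 1.1.** *Deciding whether a $\forall\exists$-sentence is true in $\Sigma^*$ is $\mathsf{EXPSPACE}$-complete.*

**Section 3.** We show that if an $\exists\forall$-sentence is true, then a witness can be read off a principal solution of a system of polynomial size (Theorem 3.4). This is the step that needs unused letters.

**Section 4.** We define a compression of words. Under repeated compression, a principal solution only ever uses polynomially many letters (Lemma 4.6).

**Section 5.** The type of a tuple of words records which small equations the tuple satisfies. We show that types can be updated under decompression, which gives the upper bound (Theorem 5.6).

**Section 6.** We prove the lower bound, using three universal variables and two constants (Theorem 6.3).

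**Section 7.** We transfer our results to free semigroups and to large finite alphabets, and show that two small extensions are undecidable.

## 1.3 Related Literature

**Principal Solutions.** Principal solutions go back to Lentin; see Chapter 9 of Lothaire [10]. In Section 3, we refine a generic candidate by adding equations until it becomes a witness. This is similar in spirit to Sela's procedure for $\forall\exists$-sentences in free groups [20]. In our setting, termination follows from the defect theorem.

**Compression.** Plandowski and Rytter [17] showed that minimal solutions of word equations are highly compressible. Section 4 is a variant of the recompression technique of Jeż [8]. We cut words at local minima, as is done in induced suffix sorting [15]. Recompression follows one solution of one equation. We follow all small equations at once, which lets us certify that an equation has *no* solution with given values.

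**Lower Bounds.** Describing all erroneous computations is a classical technique; see Meyer and Stockmeyer [14]. Haase [6] stores exponentially many bits in one number using primes between consecutive cubes, and we use this encoding for single configurations. Standard pairs come from the theory of Sturmian words; see Chapter 2 of Lothaire [11].

**Patterns.** Inclusion of pattern languages is a positive $\forall\exists$-problem. It is undecidable over every finite alphabet with at least two letters [5], while over an infinite alphabet it is covered by [21].

# 2 Preliminaries

## 2.1 Words and Morphisms

We take $\Sigma := \{1,2,3,\dots\}$ with its usual order, and write $\mathtt a$ and $\mathtt b$ for the letters $1$ and $2$. The empty word is $\varepsilon$. The set of letters that occur in a word, or in a tuple of words, is denoted by $\mathsf{alph}(\cdot)$. A *run* of a word is a maximal non-empty block of equal letters.

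A morphism is *non-erasing* if it maps no letter to $\varepsilon$. It is a *renaming on* $C\subseteq\Sigma$ if it maps $C$ injectively to letters. A set $H\subseteq\Sigma^+$ is a *code* if every word in $H^*$ has a unique factorisation over $H$. We use two classical facts from Chapter 1 of [10].

- **Defect theorem.** If $C$ is finite and a non-erasing morphism $\tau$ is not injective on $C^*$, then $\tau(C)\subseteq H^*$ for a code $H$ with $|H|<|C|$.
- If $u$ is primitive and $zu=uz$, then $z\in u^*$.

## 2.2 Word Equations and Sentences

A *word equation* has the form $U\doteq V$, where $U$ and $V$ are words over letters and variables. It is *constant-free* if it contains no letters. A *system* is a finite set of equations.

A *substitution* $\sigma$ maps a finite set of variables to $\Sigma^*$, and is extended to a morphism that fixes all letters. It is a *solution* of $U\doteq V$ if $\sigma(U)=\sigma(V)$. The domain of a solution may include variables that do not occur in the equation. We write $\mathsf{alph}(\sigma)$ for the set of letters in the values of the variables. For a morphism $\theta$ of $\Sigma^*$, we write $\theta\sigma$ for the substitution $z\mapsto\theta(\sigma(z))$.

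An *$\exists\forall$-sentence* has the form $\exists\vec x\,\forall\vec y\colon\varphi$, where $\varphi$ is a Boolean combination of word equations, called its *atoms*. A *witness* is a tuple $\vec w$ such that $\varphi(\vec w,\vec v)$ holds for all $\vec v$. We define $\forall\exists$-sentences dually. As $\mathsf{EXPSPACE}$ is closed under complement, we may work with either form.

The next lemma is well known; see [9].

**Lemma 2.1.** *Every system has the same solutions as a single equation of linear size.*

*Proof.* Given $U_i\doteq V_i$ for $1\le i\le k$, let $U:=U_1\mathtt a\cdots U_k\mathtt a\cdot U_1\mathtt b\cdots U_k\mathtt b$, and define $V$ likewise. Every solution of the system solves $U\doteq V$. Conversely, if $\sigma(U)=\sigma(V)$, then the first halves agree and the second halves agree. The two halves differ exactly at the separators, and hence $\sigma(U_i)=\sigma(V_i)$ for all $i$. ∎

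Satisfiability of word equations is in $\mathsf{PSPACE}$ [16]. This also holds over $\Sigma$, since letters that do not occur in an equation can be erased from any solution.

# 3 Principal Witnesses

An arbitrary witness may contain a great deal of irrelevant structure. In this section, we replace it by a witness that is as general as a small system of equations allows.

**Definition 3.1.** Let $g$ and $\sigma$ be solutions of a constant-free system $\mathcal S$, with the same domain. We say that $g$ *generalises* $\sigma$ if $\sigma=\theta g$ for a non-erasing $\theta$. We call $g$ *principal* if, whenever $g=\tau g'$ for a solution $g'$ and a non-erasing $\tau$, the morphism $\tau$ is a renaming on $\mathsf{alph}(g')$.

The following lemma is classical. We include a proof of the exact form that we need.

**Lemma 3.2.** *Let $\sigma$ be a solution of a constant-free system $\mathcal S$.*

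1. *Some principal solution generalises $\sigma$.*
2. *Let $\sigma=\theta g=\theta' g'$, where $g,g'$ are solutions, $\theta,\theta'$ are non-erasing, and $g$ is principal. Then $g'=\tau g$ for a non-erasing $\tau$ such that $\theta=\theta'\tau$ on $\mathsf{alph}(g)$.*

*Proof.* A *point* is a pair $(z,i)$, where $z$ is a variable and $0\le i\le|\sigma(z)|$. In an equation $U\doteq V$ of $\mathcal S$, each occurrence of $z$ places $(z,i)$ at a boundary position of the word $\sigma(U)=\sigma(V)$. Link two points if some equation places them at the same position. Mark every point that is connected by links to a point of the form $(z,0)$ or $(z,|\sigma(z)|)$.

The marked points cut the words $\sigma(z)$ into non-empty *segments*, and both sides of each equation are cut at the same positions. Identify two segments if some equation places them on the same interval, and choose a separate letter for each resulting class. Let $\hat g(z)$ be the sequence of classes of the segments of $\sigma(z)$, and let $\hat\theta$ map each class to its content. Then $\hat g$ solves $\mathcal S$, and $\sigma=\hat\theta\hat g$.

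Now let $\sigma=\theta g$ for any solution $g$ and any non-erasing $\theta$. Consider the points $(z,|\theta(u)|)$, where $u$ is a prefix of $g(z)$. Since $g(U)=g(V)$ for each equation, this set is closed under links. It therefore contains all marked points. Thus each segment corresponds to a factor of some $g(z)$, and identified segments correspond to equal factors. Mapping each class to this factor gives a non-erasing $\tau_g$ with
$$g=\tau_g\hat g\qquad\text{and}\qquad\hat\theta=\theta\tau_g\ \text{ on }\mathsf{alph}(\hat g).$$

For (1), suppose that $\hat g=\tau g$, where $g$ is a solution and $\tau$ is non-erasing. Then $g$ generalises $\sigma$, so $\hat g=\tau\tau_g\hat g$. Comparing lengths shows that $\tau_g$ and $\tau$ are mutually inverse renamings on the letters that occur. Hence $\hat g$ is principal.

For (2), $\tau_g$ is a renaming because $g$ is principal. We take $\tau:=\tau_{g'}\tau_g^{-1}$. ∎

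**Example 3.3.** The sentence $\exists x\,\forall y\colon(x\mathtt a\doteq\mathtt a x)\land\neg(x\doteq yy)$ has the witness $\mathtt{aaa}$. Replace the constant $\mathtt a$ by a variable $z$. The generic candidate maps $x$ and $z$ to different letters. It is not a witness, since it violates $xz\doteq zx$. Once we add this equation, the principal solution that generalises the witness is $x\mapsto\mathtt{aaa}$, $z\mapsto\mathtt a$. The number of letters has dropped from two to one.

We now show that every such refinement loses a letter. Fix a sentence $\exists x_1,\dots,x_n\,\forall\vec y\colon\varphi$ whose set of constants is $A$. Let $\varphi^\circ$ be the result of replacing each $c\in A$ by a new variable $z_c$. A *copy* of an atom of $\varphi^\circ$ is obtained by renaming $\vec y$.

**Theorem 3.4.** *If the sentence is true, then there is a system $\mathcal S$ that consists of at most $n$ copies of each atom of $\varphi^\circ$, and a principal solution $g$ of $\mathcal S$, such that $g(\vec x)$ is a witness with at most $n$ letters outside $A$.*

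*Proof.* Let $\vec X$ consist of $\vec x$ and all $z_c$. Call a value of $\vec X$ *good* if it satisfies $\forall\vec y\colon\varphi^\circ$. This property is invariant under permutations of $\Sigma$. Let $\vec W$ be the good tuple given by some witness and $z_c\mapsto c$.

We maintain a system $\mathcal S$, a principal solution $g$ of $\mathcal S$, and a non-erasing $\theta$ with $\theta g(\vec X)=\vec W$. Initially, $\mathcal S$ is empty, and $g$ replaces each non-empty component of $\vec W$ by its own letter. While $g(\vec X)$ is not good, we perform the following round.

*Step 1: Finding a counterexample.* Take a new copy of $\vec y$, and extend $g$ to a substitution $g_1$ that falsifies $\varphi^\circ$. Add the atoms that hold under $g_1$ to $\mathcal S$, and call the result $\mathcal S_1$. Let $g_2$ be a principal solution of $\mathcal S_1$ that generalises $g_1$.

The restriction of $g_2$ to the old variables generalises $g$ as a solution of $\mathcal S$. Since $g$ is principal, we may permute letters so that $g_2$ extends $g$. Every atom that holds under $g_1$ is in $\mathcal S_1$, and every atom that holds under $g_2$ also holds under $g_1$. Thus $g_2$ falsifies $\varphi^\circ$.

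*Step 2: Adding an equation.* Let $C:=\mathsf{alph}(g(\vec X))$ and $D:=\mathsf{alph}(g_2)\setminus C$. Redefine $\theta$ on $D$ so that it maps $D$ injectively to letters that do not occur in $\vec W$. Since $\theta g_2(\vec X)=\vec W$ is good, $\theta g_2$ satisfies $\varphi^\circ$. Morphisms preserve constant-free equations. Hence some atom $E$ is false under $g_2$ and true under $\theta g_2$.

Let $\mathcal S_2:=\mathcal S_1\cup\{E\}$. Write $\theta g_2=\theta_3g_3$, where $g_3$ is a principal solution of $\mathcal S_2$ and $\theta_3$ is non-erasing. The next round starts from $\mathcal S_2$, $g_3$ and $\theta_3$.

*Claim.* $|\mathsf{alph}(g_3(\vec X))|<|C|$.

*Proof of Claim.* Lemma 3.2(2), applied to $\mathcal S_1$, gives a non-erasing $\tau$ with $g_3=\tau g_2$ and $\theta=\theta_3\tau$ on $C\cup D$. By the choice of $\theta$, the morphism $\tau$ maps $D$ injectively to letters that do not occur in $\tau(C)$.

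The atom $E$ shows that $\tau$ is not injective on $(C\cup D)^*$. Splitting at the letters of $\tau(D)$, we see that $\tau$ is not injective on $C^*$. By the defect theorem, $\tau(C)\subseteq H^*$ for a code $H$ with $|H|<|C|$. We may assume that $H$ only uses letters of $\tau(C)$, and then $H\cup\tau(D)$ is also a code.

Decoding the values of $g_3$ over this code gives a solution $g_4$ of $\mathcal S_2$ that generalises $g_3$. The tuple $g_4(\vec X)$ has at most $|H|$ letters. As $g_3$ is principal, it is a renaming of $g_4$. ∎ *(Claim)*

Initially, $g(\vec X)$ has at most $n+|A|$ letters. It always has at least $|A|$, since $\theta g(z_c)=c$ forces the words $g(z_c)$ to be distinct letters. Hence $g(\vec X)$ is good after at most $n$ rounds, and each round adds at most one copy of each atom. Finally, we permute $\Sigma$ so that $g(z_c)=c$ for all $c\in A$. ∎

# 4 Compressing Solutions

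## 4.1 Valleys and Pieces

**Definition 4.1.** A run of a word is a *valley* if it is neither the first nor the last run, and both neighbouring runs have larger letters. If $w$ has $h$ valleys, then cutting $w$ immediately before each valley gives its *pieces* $\beta_0,\dots,\beta_h$. The *inner pieces* are $\beta_1,\dots,\beta_{h-1}$.

A word is *rising* if it has at least two runs, and its second run has a larger letter than its first. The following facts are immediate from comparing each run with its neighbours.

**Observation 4.2.**

1. *Non-empty words $\beta_0,\dots,\beta_h$ are the pieces of their concatenation if and only if none of them has a valley and, for each $j\ge1$, the word $\beta_j$ is rising and its first letter is smaller than the last letter of $\beta_{j-1}$.*
2. *A word over $k$ letters that has no valley has at most $2k$ runs.*
3. *Fix an occurrence of $w$ in $W$. Every valley of $w$ is a valley of $W$. Any other valley of $W$ that starts inside the occurrence starts at the first or the last run of $w$. In particular, the inner pieces of $w$ are pieces of $W$.*

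**Definition 4.3.** A *naming* is a bijection $\langle\cdot\rangle\colon\Sigma^+\to\Sigma$. Its *expansion* is the morphism $\pi$ with $\pi(\langle\beta\rangle)=\beta$, which fixes all variables.

Let a variable $z$ have a value $w$ with pieces $\beta_0,\dots,\beta_h$. If $h\ge2$, then the *core* of $w$ is $\langle\beta_1\rangle\cdots\langle\beta_{h-1}\rangle$, and the *frame* of $z$ is $\kappa(z):=\beta_0z\beta_h$. If $h\le1$, then the core is $\varepsilon$, and the frame is $\kappa(z):=w$. We extend $\kappa$ to a morphism that fixes all letters.

**Example 4.4.** The word $311242312$ has the pieces $3$, $1124$, $23$ and $12$. Its core is $\langle1124\rangle\langle23\rangle$, and a variable $z$ with this value has the frame $3\,z\,12$.

## 4.2 Compressing Equations

Fix $m\ge6$. An equation is *small* if it has at most $m$ occurrences of variables and at most $8m$ occurrences of letters.

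**Lemma 4.5.** *Let $\sigma$ solve a small equation $U\doteq V$, and fix a naming with expansion $\pi$. Let $\kappa$ give the frames of the variables, and let $\sigma'$ map each variable to the core of its value. Then $\sigma'$ solves a small equation $U'\doteq V'$ such that*
$$\kappa(U)=\pi(U')\qquad\text{and}\qquad\kappa(V)=\pi(V').\tag{$*$}$$

*Proof.* Let $W:=\sigma(U)$, and let $W'$ be the sequence of names of all pieces of $W$, with $W':=\varepsilon$ if $W=\varepsilon$. By Observation 4.2(3), each occurrence in $U$ of a variable $z$ with $\sigma'(z)\ne\varepsilon$ determines an occurrence of $\sigma'(z)$ in $W'$. These occurrences are disjoint. Replace each of them by its variable to obtain $U'$, and define $V'$ likewise. Then $\sigma'(U')=W'=\sigma'(V')$, and $(*)$ holds. The number of variable occurrences has not increased.

Suppose that $U$ has $m_U$ variable occurrences and $c_U$ letter occurrences. Each letter of $U'$ names either the first piece of $W$, or a piece that starts at a valley. If this valley starts inside an occurrence of $\sigma(z)$, then it starts at the first run, the last run, or the last valley of $\sigma(z)$. This accounts for at most $3m_U$ letters.

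The letters of $U$ form at most $m_U+1$ stretches, and two valleys never start at adjacent positions. Hence $U'$ has at most
$$1+3m_U+\tfrac12(c_U+m_U+1)$$
letter occurrences. Both sides together have at most $3+3.5m+4m\le8m$. ∎

The identities $(*)$ allow us to go back. Suppose that they hold for any morphism $\kappa$ that fixes letters, and any morphism $\pi$ that fixes variables and maps letters to $\Sigma^*$. If $\rho$ solves $U'\doteq V'$, then its *lift* $z\mapsto(\pi\rho)(\kappa(z))$ solves $U\doteq V$. Indeed, the lift maps $U$ to $\pi(\rho(U'))$ and $V$ to $\pi(\rho(V'))$.

**Lemma 4.6.** *Let $g_0$ be a principal solution of a constant-free system that has the same solutions as a small equation. For $t\ge1$, let $g_t(z)$ be the core of $g_{t-1}(z)$ under some naming $\langle\cdot\rangle_t$. Then $|\mathsf{alph}(g_t)|\le8m$ for all $t\ge1$.*

*Proof.* Applying Lemma 4.5 repeatedly gives small equations $E_0,E_1,\dots$ such that $g_t$ solves $E_t$. It suffices to show that every letter of $g_t$ occurs in $E_t$. Assume that some letter $c$ does not.

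Let $\Pi:=\pi_1\cdots\pi_t$ be the composition of the expansions. Choose $d\notin\mathsf{alph}(g_0)$, and let $\tilde c:=\langle\cdots\langle d\rangle_1\cdots\rangle_t$, so that $\Pi(\tilde c)=d$. Replacing $c$ by $\tilde c$ in $g_t$ gives another solution $\tilde g_t$ of $E_t$. Lifting it $t$ times gives a solution $\tilde g_0$ of $E_0$. The frames determine words $P_z$ and $Q_z$ such that
$$g_0(z)=P_z\,\Pi(g_t(z))\,Q_z\qquad\text{and}\qquad\tilde g_0(z)=P_z\,\Pi(\tilde g_t(z))\,Q_z.$$
Thus $g_0=\theta\tilde g_0$, where $\theta$ maps $d$ to $\Pi(c)$ and fixes all other letters. Since $c$ names an inner piece, $|\Pi(c)|\ge2$. This contradicts the assumption that $g_0$ is principal. ∎

# 5 The Decision Procedure

By Sections 3 and 4, some witness can be built from the empty tuple by a sequence of decompressions over a fixed finite alphabet. The words in this sequence may be very long. We show that a bounded amount of information about them is enough.

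Fix variables $\vec x=(x_1,\dots,x_n)$ and a number $m\ge\max(6,n)$. Let $\Gamma:=\{1,\dots,8m\}$.

## 5.1 Types and Steps

**Definition 5.1.** A tuple $\vec w\in(\Gamma^*)^n$ *satisfies* an equation if the equation has a solution $\sigma$ with $\sigma(\vec x)=\vec w$. The *type* $\mathsf{tp}(\vec w)$ is the set of small equations that $\vec w$ satisfies.

Types are invariant under renaming the variables outside $\vec x$, and under permuting the letters outside $\Gamma$. We therefore store a type by listing its equations over the variables $\vec x,y_1,\dots,y_m$ and the letters $1,\dots,16m$. This takes $2^{\mathcal O(m\log m)}$ bits.

**Definition 5.2.** A *step* $s=(\pi,\kappa)$ consists of an injective map $\pi\colon B\to\Gamma^+$, where $B\subseteq\Gamma$, and words $\kappa(x_i)\in\Gamma^*x_i\Gamma^*\cup\Gamma^*$ for $1\le i\le n$.

Let $\mathsf{alph}(\vec u)=B$. The $i$th component of $s(\vec u)$ is obtained from $\kappa(x_i)$ by replacing $x_i$ with $\pi(u_i)$. We say that $s$ *fits* $\vec u$ if the cores of $s(\vec u)$ are $\vec u$ and its frames are $\kappa(\vec x)$, under the namings that satisfy $\langle\pi(c)\rangle=c$ for all $c\in B$.

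We write steps down run by run, with the lengths of the runs in binary.

**Lemma 5.3.** *Given $s$ and $\mathsf{tp}(\vec u)$, we can decide whether $s$ fits $\vec u$. If it does, we can compute $\mathsf{tp}(s(\vec u))$. Both tasks take space polynomial in the size of $s$ and in $2^{m\log m}$.*

*Proof.* By Observation 4.2(1), the step $s$ fits $\vec u$ if and only if $\mathsf{alph}(\vec u)=B$ and the following hold for every $i$.

- If $u_i=\varepsilon$, then $\kappa(x_i)$ is a word over $\Gamma$ with at most one valley.
- If $u_i=c_1\cdots c_r$ with $r\ge1$, then $\kappa(x_i)=\beta x_i\beta'$, where $\beta,\pi(c_1),\dots,\pi(c_r),\beta'$ are non-empty and satisfy the conditions of Observation 4.2(1).

These conditions depend only on the letters of each $u_i$, its first and last letter, and its factors of length two. The type records this information through equations such as $x_i\doteq cy_1$ and $x_i\doteq y_1cdy_2$. Now assume that $s$ fits $\vec u$.

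*Claim.* A small equation $U\doteq V$ is in $\mathsf{tp}(s(\vec u))$ if and only if $(*)$ holds for some $U'\doteq V'$ in $\mathsf{tp}(\vec u)$, some extension of $\pi$ to all letters, and some extension of $\kappa$ with $\kappa(y)\in\Sigma^*y\Sigma^*\cup\Sigma^*$ for the other variables $y$.

*Proof of Claim.* For the if direction, lift a solution of $U'\doteq V'$ that maps $\vec x$ to $\vec u$. The lift maps $\vec x$ to $s(\vec u)$. For the only if direction, apply Lemma 4.5 with a naming that satisfies $\langle\pi(c)\rangle=c$ for all $c\in B$. Since $s$ fits $\vec u$, the resulting solution maps $\vec x$ to $\vec u$, and the frames of $\vec x$ are those of $s$. ∎ *(Claim)*

It remains to test this condition. We try every stored equation $U'\doteq V'$. For each variable $y$ outside $\vec x$, we try both forms $\kappa(y)=P_y\,y\,Q_y$ and $\kappa(y)=P_y$. We treat $P_y$, $Q_y$ and the words $\pi(c)$ for $c\notin B$ as unknowns.

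An identity in $(*)$ holds if and only if both sides have the same sequence of variables, and the corresponding stretches around these variables agree. This is a system of word equations in the unknowns. Each run $c^e$ that comes from $s$ can be defined by $\mathcal O(1+\log e)$ further equations, using repeated doubling. The resulting system has size polynomial in $m$ and the size of $s$, and we decide its satisfiability in polynomial space. ∎

## 5.2 Bounding the Runs

By Observation 4.2(2), a step that fits a tuple has only $\mathcal O(m^2)$ runs. Our next goal is to bound their lengths. We first need a lemma on linear equations.

**Lemma 5.4.** *Let $k,M\ge1$, and let $\vec e$ consist of $r$ distinct positive integers. There is a vector $\vec f$ of $r$ distinct positive integers, each with at most $2^{\mathrm{poly}(r,k,\log M)}$ bits, that has the following property. For all integer matrices $F,G$ and vectors $\vec h$ with entries of absolute value at most $M$, where $F$ has at most $k$ columns, the system $F\vec\ell=G\vec e+\vec h$ has a solution in positive integers if and only if $F\vec\ell=G\vec f+\vec h$ has one.*

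*Proof.* For a number $K\ge1$, call $\vec e$ and $\vec f$ *similar* if they are congruent modulo $K!$, and every affine form with integer coefficients of absolute value at most $K$ has the same sign at both. We show that similar vectors have the stated property, for a suitable $K=2^{\mathrm{poly}(r,k,\log M)}$.

All minors of $F$ are bounded by $\Delta:=k!M^k$. Let $\vec\ell$ be the lexicographically least positive solution for $\vec e$, and let $I:=\{j\mid\ell_j>\Delta\}$. Suppose that the columns of $F$ in $I$ are dependent. Then Cramer's rule gives a non-zero integer kernel vector, supported on $I$, whose entries are bounded by $\Delta$. Adding or subtracting it gives a lexicographically smaller positive solution. Hence these columns are independent.

Fix the values $\ell_j\le\Delta$ for $j\notin I$, and choose $|I|$ rows that have a non-zero minor $\delta$ on the columns in $I$. Cramer's rule gives $\ell_j=\lambda_j(\vec e)/\delta$ for $j\in I$, where the $\lambda_j$ are integer affine forms. Substituting into any row and multiplying by $\delta$ gives an integer affine form that vanishes at $\vec e$.

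The number $\delta$ and the coefficients of all these forms are bounded by some $K=2^{\mathrm{poly}(r,k,\log M)}$, which depends only on $r$, $k$ and $M$. If $\vec f$ is similar to $\vec e$, then the numbers $\lambda_j(\vec f)/\delta$ are positive integers. Together with the fixed values, they solve the system for $\vec f$. The converse follows by symmetry.

It remains to find a small similar vector. Write $\vec f=(\vec e\bmod K!)+K!\cdot\vec t$. The sign conditions form a solvable system of integer linear inequalities in $\vec t$, whose coefficients have $\mathrm{poly}(r,K)$ bits. By Theorem 17.1 of [19], it has an integer solution whose entries are bounded by $r+1$ times the largest absolute value of a minor of its augmented matrix. This solution has $\mathrm{poly}(r,K)$ bits. Similarity ensures that the entries of $\vec f$ are positive and distinct. ∎

**Lemma 5.5.** *If $s$ fits $\vec u$, then there is a step $s'$ of size $2^{\mathrm{poly}(m)}$ that fits $\vec u$ and satisfies $\mathsf{tp}(s'(\vec u))=\mathsf{tp}(s(\vec u))$.*

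*Proof.* Let $e_1,\dots,e_r$ be the distinct lengths of the runs in $s$, so $r=\mathcal O(m^2)$. Take $\vec f$ from Lemma 5.4 with $k:=2m$ and $M:=8m$. We obtain $s'$ by changing each run length $e_j$ to $f_j$.

The $f_j$ are distinct, so $\pi$ remains injective. The conditions in the proof of Lemma 5.3 do not depend on the lengths of runs, so $s'$ fits $\vec u$. No run crosses the boundary of a piece. Hence $\vec v:=s'(\vec u)$ arises from $\vec w:=s(\vec u)$ by changing each run length $e_j$ to $f_j$.

Let $\sigma$ solve a small equation $U\doteq V$, with $\sigma(\vec x)=\vec w$. Call the first and the last run of a word its *outer* runs. Let $\vec\ell$ list the lengths of the outer runs of $\sigma(y)$, for the variables $y$ of the equation that are not in $\vec x$. There are at most $2m$ of these.

Each run of $\sigma(U)$ is of one of two kinds. Either it is a non-outer run of one variable occurrence, or it consists of letters of $U$ and outer runs. In the second case, its length is an affine form in $\vec e$ and $\vec\ell$, with coefficients between $0$ and $8m$. Let $\Lambda$ contain these forms for both $U$ and $V$, along with the forms $e_1,\dots,e_r$.

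Consider all equalities between forms in $\Lambda$ that hold at $(\vec e,\vec\ell)$. By Lemma 5.4, they also hold at $(\vec f,\vec\ell')$ for some positive $\vec\ell'$. We can therefore define a function $\mu$ on the positive integers by
$$\mu(\lambda(\vec e,\vec\ell)):=\lambda(\vec f,\vec\ell')\quad\text{for }\lambda\in\Lambda,$$
and $\mu(j):=j$ for all other $j$.

Let $\sigma'(\vec x):=\vec v$. In the values of the other variables, give the outer runs the lengths $\vec\ell'$, and apply $\mu$ to the lengths of the remaining runs. Then $\sigma'(U)$ arises from $\sigma(U)$ by applying $\mu$ to the length of every run, and the same is true for $V$. Thus $\sigma'$ is a solution, and $\mathsf{tp}(\vec w)\subseteq\mathsf{tp}(\vec v)$. Exchanging $\vec e$ and $\vec f$ gives the other inclusion. ∎

## 5.3 The Algorithm

**Theorem 5.6.** *Whether an $\exists\forall$-sentence is true in $\Sigma^*$ can be decided in exponential space.*

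*Proof.* Let the sentence be $\exists x_1,\dots,x_n\,\forall\vec y\colon\varphi$. After permuting $\Sigma$, its set of constants is $A=\{1,\dots,|A|\}$.

We define *refuting equations* as follows. Choose truth values for the atoms that make $\varphi$ false, and keep the true atoms. Replace each false atom $U\doteq V$ by one of
$$U\doteq Vct,\qquad V\doteq Uct,\qquad(U\doteq tct')\land(V\doteq tdt''),$$
where $c\ne d$ are letters and $t,t',t''$ are new variables. Then combine the resulting system using Lemma 2.1. A tuple is a witness if and only if it satisfies no refuting equation.

Choose $m\ge\max(6,n+|A|)$ so that all refuting equations are small, and Lemma 2.1 turns every system from Theorem 3.4 into a small equation. A polynomial in the size of the sentence suffices.

*Algorithm.* Start with the type of $(\varepsilon,\dots,\varepsilon)$, which we compute by solving word equations. Accept if the current type contains no refuting equation. Otherwise, guess a step within the size bound of Lemma 5.5. Use Lemma 5.3 to check that the step fits and to update the type, and repeat.

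*Correctness.* By induction, every computed type is the type of a tuple. If the algorithm accepts, then this tuple is a witness.

Conversely, let the sentence be true, and take $g_0:=g$ from Theorem 3.4. After permuting the letters outside $A$, the witness $g_0(\vec x)$ is over $\Gamma$. Form $g_1,g_2,\dots$ as in Lemma 4.6, choosing the namings so that each $\mathsf{alph}(g_t)$ with $t\ge1$ is an initial segment of $\Sigma$. By that lemma, every tuple $\vec w_t:=g_t(\vec x)$ is over $\Gamma$.

The core of a non-empty word is shorter than the word, so $\vec w_T=(\varepsilon,\dots,\varepsilon)$ for some $T$. For each $t\ge1$, the expansion and the frames give a step that fits $\vec w_t$ and produces $\vec w_{t-1}$. By Lemma 5.5, the algorithm can move from $\mathsf{tp}(\vec w_t)$ to $\mathsf{tp}(\vec w_{t-1})$. It can thus reach $\mathsf{tp}(\vec w_0)$ and accept.

*Complexity.* We store two types and one step, and each update takes exponential space. By Savitch's theorem, the nondeterminism can be removed. ∎

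# 6 The Lower Bound

The usual encodings of computations let a variable range over $\{\mathtt a,\mathtt b\}^*$. We instead use two equations whose solutions contain no other letters, and which encode arbitrary sequences of numbers.

## 6.1 Standard Pairs

**Definition 6.1.** For $\alpha\in\{L,R\}^*$, the *standard pair* $P(\alpha)$ is defined as follows. Let $P(\varepsilon):=(\mathtt a,\mathtt b)$. If $P(\alpha)=(u,v)$, then $P(\alpha L):=(u,uv)$ and $P(\alpha R):=(vu,v)$.

Comparing the lengths of the two components determines the last symbol of $\alpha$, so $P$ is injective. The next lemma collects well-known facts [11].

**Lemma 6.2.**

1. *There is a word $p$ with $uv=p\mathtt{ab}$ and $vu=p\mathtt{ba}$ if and only if $(u,v)=P(\alpha)$ for some $\alpha$. We denote this word by $p_\alpha$.*
2. *The word $p_\gamma$ is a prefix of $p_\alpha$ if and only if $\gamma$ is a prefix of $\alpha$.*
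3. *The components of a standard pair are primitive.*

*Proof.* For the if direction of (1), take $p_\varepsilon=\varepsilon$, $p_{\alpha L}=up_\alpha$ and $p_{\alpha R}=vp_\alpha$.

For the only if direction, we use induction on $|uv|$. Both words are non-empty, since $uv\ne vu$. If both are letters, then $(u,v)=(\mathtt a,\mathtt b)$. Suppose that $|u|\le|v|$ and $|v|\ge2$. Then $|p|\ge|u|$, so $p=up'$ and $v=uv'$. Cancelling $u$ gives $uv'=p'\mathtt{ab}$ and $v'u=p'\mathtt{ba}$. Thus $(u,v')$ is standard, and so is $(u,v)$. The other case is symmetric.

For (2), let $P(\alpha)=(u,v)$. The word $p_{\alpha L}$ is longer than $p_\alpha$ and is a prefix of $uvu=p_\alpha\mathtt{ab}u$. It therefore begins with $p_\alpha\mathtt a$. Likewise, $p_{\alpha R}$ begins with $p_\alpha\mathtt b$. The claim follows by considering the longest common prefix of $\gamma$ and $\alpha$.

For (3), induction gives $|u|_{\mathtt a}|v|_{\mathtt b}-|u|_{\mathtt b}|v|_{\mathtt a}=1$. ∎

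## 6.2 Encoding Computations

**Theorem 6.3.** *It is $\mathsf{EXPSPACE}$-hard to decide the truth of sentences*
$$\forall x,y,p\colon\bigl((xy\doteq p\mathtt{ab})\land(yx\doteq p\mathtt{ba})\bigr)\to\chi(x,y,p),$$
*where $\chi$ is existential and positive, and only uses the constants $\mathtt a$ and $\mathtt b$.*

*Proof.* Fix a deterministic Turing machine that decides an $\mathsf{EXPSPACE}$-complete problem. On a given input, we run it on a cyclic tape with $N=2^k$ cells, where $k$ is polynomial in the length of the input.

Configurations are maps $C_t\colon\{0,\dots,N-1\}\to Q$, where $Q=\{0,\dots,|Q|-1\}$ encodes tape symbols together with the state and the head. A fixed function $\delta$ gives
$$C_{t+1}(i)=\delta(C_t(i-1),C_t(i),C_t(i+1)),$$
with indices modulo $N$. We may assume that the machine accepts if and only if $C_t(0)=\mathsf{acc}$ for some $t$, where $\mathsf{acc}\in Q$ is fixed.

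By Ingham's theorem [7], there is a constant $j_0\ge|Q|$ such that there is a prime between $j^3$ and $(j+1)^3$ for every $j\ge j_0$. The *primes of cell $i$* are those between $(j_0+i)^3$ and $(j_0+i+1)^3$. They have $\mathcal O(k)$ bits.

By Lemma 6.2, the premise of the sentence holds exactly if $(x,y)=P(\alpha)$ and $p=p_\alpha$ for some $\alpha$. We can write $\alpha$ uniquely as
$$\alpha=L^{e_0}R\,L^{e_1}R\cdots R\,L^{e_T},$$
and every non-empty sequence $e_0,\dots,e_T$ of natural numbers arises in this way. We construct $\chi$ so that it detects errors in this sequence.

*Reading the Sequence.* Let
$$\mathsf{Anc}(u,v):=\exists p',p''\colon(uv\doteq p'\mathtt{ab})\land(vu\doteq p'\mathtt{ba})\land(p\doteq p'p'').$$
By Lemma 6.2, this says that $(u,v)=P(\gamma)$ for a prefix $\gamma$ of $\alpha$. Next, let
$$\begin{aligned}\mathsf{Block}(u,v,z):={}&\mathsf{Anc}(u,v)\land\bigl((u\doteq\mathtt a\land v\doteq\mathtt b)\lor\exists u'\colon u\doteq vu'\bigr)\\&\land(zu\doteq uz)\land\bigl((u\doteq x\land zv\doteq y)\lor\mathsf{Anc}(zvu,zv)\bigr).\end{aligned}$$
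The second conjunct says that $\gamma$ is empty or ends with $R$. The third says that $z=u^e$ for some $e$. The last says that $\alpha=\gamma L^e$, or that $\gamma L^eR$ is a prefix of $\alpha$.

Thus $\mathsf{Block}(u,v,z)$ holds if and only if $(u,v)=P(L^{e_0}R\cdots L^{e_{t-1}}R)$ and $z=u^{e_t}$ for some $t$. We have $t=0$ if and only if $(u,v)=(\mathtt a,\mathtt b)$, and $t=T$ if and only if $(u,zv)=(x,y)$. The formula $\mathsf{Block}(u,v,z)\land\mathsf{Block}(zvu,zv,z')$ selects two consecutive indices $t$ and $t+1$.

*Reading Residues.* We represent a number with $\mathcal O(k)$ bits by one variable per bit, using $\mathtt a$ for one and $\mathtt b$ for zero. A Boolean circuit can be expressed by an existential positive formula with one variable per wire. Hence every polynomial-time test on such numbers has a formula of polynomial size, which we can construct in polynomial time. This includes testing whether $q$ is a prime of cell $i$ [1].

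Given a word $w$ and a number $q$ with bits $q_1,\dots,q_l$, most significant first, we define $w^q$ as $t_l$, where
$$(t_0\doteq\varepsilon)\land\bigwedge_{j=1}^{l}\bigl((q_j\doteq\mathtt a\land t_j\doteq t_{j-1}t_{j-1}w)\lor(q_j\doteq\mathtt b\land t_j\doteq t_{j-1}t_{j-1})\bigr).$$
Let $u$ be primitive and $z=u^e$. Then $e\bmod q=r$ if and only if $r<q$ and there is a word $w$ with $wu=uw$ and $z=w^qu^r$.

*Errors.* We can now express each of the following by an existential positive formula of polynomial size. Let $\chi$ be their disjunction.

1. *Initial errors.* For some prime $q$ of a cell $i$, we have $e_0\bmod q\ne C_0(i)$.
2. *Transition errors.* For some $t<T$ and primes $q^-,q,q^+$ of cells $i-1,i,i+1$, the residues $r^-,r,r^+$ of $e_t$ lie in $Q$, but $e_{t+1}\bmod q\ne\delta(r^-,r,r^+)$.
3. *Final errors.* For some prime $q$ of cell $0$, we have $e_T\bmod q\ne\mathsf{acc}$.

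*Correctness.* Suppose that $C_T(0)=\mathsf{acc}$. By the Chinese remainder theorem, there are numbers $e_0,\dots,e_T$ with $e_t\bmod q=C_t(i)$ for every prime $q$ of every cell $i$. This sequence has no error, so the sentence is false.

Conversely, suppose that some sequence has no error. Every cell has a prime. Induction on $t$ therefore shows that $e_t\bmod q=C_t(i)$ for every prime $q$ of every cell $i$. Hence $C_T(0)=\mathsf{acc}$.

Thus the sentence is true if and only if the machine rejects. ∎

Theorem 1.1 follows from Theorems 5.6 and 6.3.

# 7 Consequences

**Corollary 7.1.** *Inclusion and equivalence of relations on $\Sigma^*$ that are given by existential formulas are $\mathsf{EXPSPACE}$-complete, even for positive formulas.*

*Proof.* An inclusion is a $\forall\exists$-sentence, and the sentences in Theorem 6.3 are inclusions. Moreover, $\psi$ is included in $\chi$ if and only if $\psi$ is equivalent to $\psi\land\chi$. ∎

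**Corollary 7.2.** *The $\forall\exists$-theory of the free semigroup $\Sigma^+$ is $\mathsf{EXPSPACE}$-complete.*

*Proof.* For the upper bound, relativise all quantifiers to non-empty words.

For the lower bound, represent $w\in\Sigma^*$ by $\mathtt aw$. The representatives are defined by $z\doteq\mathtt a\lor\exists t\colon z\doteq\mathtt at$. That $z$ represents the concatenation of the words represented by $z'$ and $z''$ is expressed by
$$(z''\doteq\mathtt a\land z\doteq z')\lor\exists t\colon(z''\doteq\mathtt at\land z\doteq z't).$$
Split the equations in Theorem 6.3 into binary concatenations, using new existential variables, and translate them. The result is again an inclusion between existential formulas. ∎

**Corollary 7.3.** *Consider an $\exists\forall$- or $\forall\exists$-sentence with $n$ outer variables and set of constants $A$. Let $\Omega\supseteq A$ be a finite alphabet with $|\Omega|\ge\max(2,|A|+n)$. Then the sentence is true in $\Omega^*$ if and only if it is true in $\Sigma^*$.*

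*Proof.* It suffices to consider $\exists\vec x\,\forall\vec y\colon\varphi$. Let $\vec w$ be over $\Omega$, and suppose that $\varphi(\vec w,\vec v)$ fails for some $\vec v$ over $\Sigma$. Let $K$ exceed the lengths of all sides of atoms under this substitution. Choose distinct $c,d\in\Omega$, and map the $j$th letter outside $\Omega$ to $cd^{K+j}c$, fixing $\Omega$.

This morphism is injective on words shorter than $K$, since the long runs of $d$ identify the replaced letters. Hence $\varphi(\vec w,\vec v')$ also fails for some $\vec v'$ over $\Omega$. So $\vec w$ is a witness in $\Omega^*$ if and only if it is one in $\Sigma^*$. By Theorem 3.4, a sentence that is true in $\Sigma^*$ has a witness over $\Omega$. ∎

Finally, we observe that little can be added to the decidable fragment. The second half of the next proposition is essentially known [4].

**Proposition 7.4.** *The $\forall\exists$-theory of $\Sigma^*$ with a predicate for words of length one is undecidable. So is the $\forall\exists\forall$-theory without this predicate.*

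*Proof.* The $\forall\exists$-theory of $\{\mathtt a,\mathtt b\}^*$ is undecidable [2, 3]. With the predicate, an existential formula $\xi(\vec x)$ can state that some $x_i$ contains a letter other than $\mathtt a$ and $\mathtt b$. By the encoding in the proof of Corollary 7.3, $\forall\vec x\,\exists\vec y\colon\varphi$ holds in $\{\mathtt a,\mathtt b\}^*$ if and only if $\forall\vec x\colon(\xi\lor\exists\vec y\colon\varphi)$ holds in $\Sigma^*$.

For the second statement, note that the predicate occurs positively in $\xi$ and has a universal definition. A word has length one if and only if it is non-empty and is not a product of two non-empty words. ∎

# 8 Conclusions

We have shown that the $\forall\exists$-theory of concatenation over a countably infinite alphabet is $\mathsf{EXPSPACE}$-complete. This completes the classification by quantifier alternation: two blocks are decidable, and three are not.

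**Sections 3 to 5.** The upper bound rests on the fact that $n$ rounds of refinement turn a generic tuple into a witness. It follows that undecidability over a finite alphabet needs sentences that leave fewer letters unmentioned than they have outer variables. It would be interesting to know whether the method extends to free monoids with involution, or to equations over tree contexts.

**Section 6.** The lower bound uses three outer variables, but an unbounded number of inner ones. We leave open the complexity when both numbers are fixed.

**Section 7.** By Proposition 7.4, a constraint as simple as having length one destroys decidability. Determining which regular constraints preserve it is a natural next step.
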